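\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Crystallography and the Decay of Bragg Peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Surf}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
A planar crystal cannot have a fivefold diffraction pattern, but a
quasicrystal can. We show that the crystallographic restriction
nevertheless survives, as a sharp limit on how quickly Bragg peaks can
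weaken. We consider sections of a periodic Borel set, with no continuity
assumed. Suppose that the points keep a minimum distance, and that the
peaks in a fixed large ball whose internal wave vector exceeds $K$ have
total intensity $o(K^{-2})$. Then, in every dimension, the point set is a
union of modulated crystals. In the plane it has an average lattice, which
is preserved by every rotation that preserves the intensities. Every
forbidden symmetry occurs with $O(K^{-2})$ in place of $o(K^{-2})$. When
the points are allowed to collide, the second moment of a symmetric
pattern of minimal rank obeys a lower bound fixed by the density, and
equality holds exactly for sections of periodic complex hypersurfaces. For
symmetries of order 5, 8, 10 and 12 these are Riemann surfaces in
$\mathbb{C}^{2}$.
\end{abstract}

\section{Introduction}

Three kinds of aperiodic crystal are traditionally distinguished. A
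modulated crystal is a periodic point set that has been displaced by an
incommensurate wave. A composite is a superposition of several modulated
crystals. A quasicrystal, such as the vertex set of a Penrose tiling, is
supposed to be neither. All three come from one construction. One adjoins
to physical space $Y=\R^{n}$ an internal space $X=\R^{m}$, takes an
``atomic surface'' $\Surf\subset X\times Y$ invariant under a lattice
$\Lambda$, and forms the sections
\begin{equation}\label{sections}
\A(x)=\{y\in Y\colon (x,y)\in\Surf\}.
\end{equation}
The difference lies in how the atoms respond to a change of $x$. In a
modulated crystal they glide, and in a tiling they jump.

How gently can the atoms of a quasicrystal be made to move? The question
goes back to Bak \cite{Bak}. Frenkel, Henley and Siggia \cite{FHS},
Kalugin and Levitov \cite{KL}, and Levitov \cite{Levitov} studied the
topological obstructions. Smooth disjoint sheets transversal to $Y$ cannot
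have a noncrystallographic symmetry when $Y$ is the plane, although they
can in space. Kalugin \cite{Kalugin} and Katz \cite{Katz} closed the
atomic surfaces of tilings into cycles, so that the density became a
homological invariant. Elser \cite{Elser}, seeking the mildest possible
singularities, took for $\Surf$ a periodic Riemann surface in
$\mathbb{C}^{2}$. His atoms move analytically, except at countably many
$x$ where some of them collide.

These arguments begin with a surface of known regularity and symmetry. A
diffraction experiment supplies neither. It gives an intensity $I(k)$ for
each vector $k=(k_{X},k_{Y})$ of the dual lattice, observed at the
position $k_{Y}$. In this paper we answer the question in terms of the
intensities, and assume only that $\Surf$ is measurable. Gentle motion
corresponds to rapid decay of the tail
\begin{equation}\label{tail}
T_{R}(K)=\sum_{|k_{Y}|\leq R,\ |k_{X}|>K}I(k).
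\end{equation}
For the familiar tilings $I(k)$ samples the squared Fourier transform of a
polygon, whose tail is of order $1/K$.

In the first part of the paper the atoms keep a minimum distance, and the
critical rate turns out to be $K^{-2}$. Below this rate $\Surf$ falls
apart into modulated crystals, in every dimension and for lattices of
every rank (Theorem \ref{structure}). In the plane, a diffraction pattern
with a forbidden symmetry can never fall below it (Theorem
\ref{restriction}), and every forbidden symmetry attains it (Theorem
\ref{sharp}). In the second part we allow collisions, as Elser does. The
sum of $|k_{X}|^{2}I(k)$, suitably normalized, then measures the kinetic
energy of the atoms when $x$ moves. For symmetric planar patterns of
minimal rank we bound this energy below in terms of the density, and show
that equality forces $\Surf$ to be complex analytic (Theorem
\ref{riemann}). Elser's quasiperiodic surfaces are therefore optimal among
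all measurable competitors, and analyticity can be recognized from the
intensities.

The closest mathematical results assume continuity, or a discrete
spectrum. Lee, Lenz, Richard, Sing and Strungaru \cite{LLRSS} studied
modulated crystals as almost periodic measures, and Lawton \cite{Lawton}
described Bohr almost periodic sets of finite rank by tori. Fourier
quasicrystals, whose peaks are locally finite, were constructed from
algebraic atomic surfaces in \cite{KS,AKKV}, and converse theorems have
recently been obtained by Wei \cite{Wei} and by Alon and Kummer \cite{AK}.
They are the extreme case in which \eqref{tail} vanishes for large $K$.
Our threshold is analogous to the Balian--Low theorem \cite{Balian} and to
the obstruction to localized Wannier functions \cite{MPPT}. The proofs
adapt ideas from Ingham's inequality \cite{Ingham} and from the lifting
and degree theory of discontinuous maps \cite{BZ,BN}. That complex
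varieties minimize the Dirichlet energy of multivalued functions is an
observation of Almgren; see \cite{Spadaro}.

\section{Atomic surfaces with rapidly decaying diffraction}

\subsection{Measurable atomic surfaces}

\begin{notation}
We take $n\geq2$, write $z=(z_{X},z_{Y})$ for a point of $X\times Y$, and
put $e(t)=e^{2\pi it}$. The lattice $\Lambda$ has covolume $|\Lambda|$ and
dual $\Lambda^{*}$. We assume that its projection $\pi_{X}(\Lambda)$ is
dense in $X$. Equivalently, $k_{Y}\neq0$ for every nonzero
$k\in\Lambda^{*}$; equivalently, no proper subspace spanned by vectors of
$\Lambda$ contains $Y$. The positive constants $c$ and $C$ may change from
line to line.
\end{notation}

\begin{defn}
An \emph{atomic surface} is a $\Lambda$-invariant Borel set
$\Surf\subset X\times Y$ whose sections \eqref{sections} have a uniformly
bounded number of points in unit balls, and are not almost all empty. It
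has \emph{hard core} $r>0$ if distinct points of a section are always at
least $r$ apart.
\end{defn}

Let $\sigma$ be the measure on $\Surf$ obtained by counting points in
$\A(x)$ and integrating over $x$. The \emph{density} is
$\rho=\sigma(\Surf/\Lambda)/|\Lambda|$. We write $\Prob$ for $\sigma$
normalized to a probability on $\Surf/\Lambda$, and $\langle\cdot\rangle$
for the corresponding average. Norms $\|\cdot\|_{p}$ are taken on
$\Surf/\Lambda$ or on the torus $(X\times Y)/\Lambda$, according to the
domain of the function.

Fix $h\in X$, and let $\kappa(s,s')\geq0$ be a $\Lambda$-invariant
function of pairs of points of $\Surf$ with $s'_{X}=s_{X}+h$. Then
\begin{equation}\label{exchange}
\Big\langle\sum_{s'}\kappa(s,s')\Big\rangle=
\Big\langle\sum_{s}\kappa(s,s')\Big\rangle,
\end{equation}
because the two sides integrate $\kappa$ over two fundamental domains of
the space of pairs. In particular, a partially defined injection of
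$\Surf$ that commutes with $\Lambda$ and covers a translation of $X$
preserves $\Prob$.

\begin{defn}
The \emph{amplitude} at $k\in\Lambda^{*}$ is
$c(k)=\rho\langle e(-k\cdot s)\rangle$, and the \emph{intensity} is
$I(k)=|c(k)|^{2}$. A \emph{symmetry of the diffraction} is a linear
automorphism $G$ of $X\times Y$ that preserves $\Lambda$ and $Y$, acts on
$Y$ as a rotation, and satisfies $I(G^{\tr}k)=I(k)$. Its \emph{order} is
that of the rotation.
\end{defn}

For a Schwartz function $\psi$ on $Y$, the bounded periodic function
\[
F_{\psi}(x,y)=\sum_{a\in\A(x)}\psi(y-a)
\]
has Fourier coefficients $c(k)\hat{\psi}(k_{Y})$. By the ergodic theorem,
$I(k)$ is the intensity of the Bragg peak at $k_{Y}$ for almost every
section. When the peaks generate $\Lambda^{*}$, any rotation that
preserves the pattern acts on $\Lambda^{*}$ and so gives a symmetry in our
sense. We do not require $G$ to preserve $\Surf$, even up to translation.

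\subsection{Resolving the atoms}

We first show that a bounded part of the diffraction pattern suffices to
follow atoms with a hard core. Fix a real Schwartz function $\psi\neq0$
whose transform is supported in the unit ball.

\begin{lem}\label{resolve}
There is a constant $C_{n}\geq10$ with the following property. Let
$A,A'\subset Y$ each have minimum distance at least $r\geq C_{n}$. Put
\[
E(y)=\sum_{a\in A'}\psi(y-a)-\sum_{a\in A}\psi(y-a),
\]
and for $a$ in the disjoint union $A\sqcup A'$ let $d(a)$ be the smaller
of $1$ and the distance from $a$ to the other set. Then
\begin{equation}\label{ingham}
d(a)\leq C\int_{|y-a|<1}|E(y)|\,dy+\sum_{b\in A\sqcup A'}\kappa(a-b)d(b),
\end{equation}
where $\kappa\geq0$ is an even function, depending only on $n$ and $r$,
with $\sum_{b}\kappa(a-b)\leq1/2$. In particular, $E=0$ implies $A=A'$.
\end{lem}
\begin{proof}
Since $\psi$ is analytic and decays, neither $\psi$, nor a directional
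derivative of $\psi$, nor a difference $\psi(\cdot-w)-\psi$ with $w\neq0$
vanishes on the unit ball. By compactness,
\[
\int_{|y|<1}|\psi(y-w)-\psi(y)|\,dy\geq c\min(1,|w|),
\]
and this includes $w=\infty$, where the first term is absent.

Pair the points of $A$ and $A'$ that are less than $1$ apart. Let
$a\in A$, say, and let $a'$ be the point of $A'$ at distance less than
$r/2$ from $a$, if there is one. Neither $a$ nor $a'$ is paired with a
third point. Their terms in $E$ have $L^{1}$ norm at least $c\,d(a)$ on
the unit ball about $a$. On that ball, every other pair $b,b'$ and every
other unpaired point $b$ contributes at most $Cd(b)|a-b|^{-n-1}$, and
$|a-b|\geq r/2$. This gives \eqref{ingham}, with $\kappa(w)=C|w|^{-n-1}$
for $|w|\geq r/2$ and $\kappa(w)=0$ otherwise. The sum of $\kappa(a-b)$ is
at most $Cr^{-n-1}$, which fixes $C_{n}$. If $E=0$, then
$\sup d\leq\frac12\sup d$.
\end{proof}

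For the rest of this section $\Surf$ has hard core $r$, and $R$ is a fixed
number with $Rr\geq C_{n}$. We rescale $Y$ so that $R=1$, and write
$T=T_{R}$ and $F=F_{\psi}$. For $h\in X$ and $(x,a)\in\Surf$, let
$d_{h}(x,a)$ be the smaller of $1$ and the distance from $a$ to $\A(x+h)$.
We will also consider the condition
\begin{equation}\label{moment}
\sum_{|k_{Y}|\leq R}|k_{X}|^{2}I(k)<\infty,
\end{equation}
which implies $T(K)=o(K^{-2})$.

\begin{lem}\label{increments}
Let $p\geq2$ and $T(K)=o(K^{-p})$. Then, as $h\to0$,
\[
\Prob(d_{h}=1)=o(|h|^{p}),\qquad\|d_{h}\|_{p}\leq C|h|\log(1/|h|).
\]
If \eqref{moment} holds, then $\|d_{h}\|_{2}\leq C|h|$.
\end{lem}
\begin{proof}
Put $E_{h}(x,y)=F(x+h,y)-F(x,y)$, and suppose $|E_{h}|\leq\eta+|E'|$ for a
constant $\eta\geq0$ and a periodic function $E'$. Apply Lemma
\ref{resolve} to $\A(x)$ and $\A(x+h)$, regarding $d$ as a function on two
copies of $\Surf/\Lambda$. For a suitable constant $C_{0}$, the positive
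part $(d-C_{0}\eta)_{+}$ satisfies \eqref{ingham} with $E'$ in place of
$E$. By Jensen's inequality and \eqref{exchange}, the operator with kernel
$\kappa$ has norm at most $1/2$ on every $L^{q}$. Hence
\begin{equation}\label{absorbed}
\|(d_{h}-C_{0}\eta)_{+}\|_{q}\leq C\|E'\|_{q}.
\end{equation}

Let $F^{K}$ be the convolution of $F$ in $x$ with $K^{m}\theta(Kx)$, where
$\hat{\theta}$ is smooth, compactly supported, and equal to $1$ on the
unit ball. Since $F$ is bounded,
\[
|\nabla_{x}F^{K}|\leq CK,\qquad
\|F-F^{K}\|_{p}^{p}\leq C\|F-F^{K}\|_{2}^{2}\leq CT(K).
\]
Take $K=c/|h|$, with $c$ so small that the increment of $F^{K}$ is at most
$\eta=1/(2C_{0})$, and let $E'$ be the increment of $F-F^{K}$. Then
\eqref{absorbed} with $q=2$ gives $\Prob(d_{h}=1)\leq CT(c/|h|)$.

Next, $\|F^{2K}-F^{K}\|_{p}\leq C/K$, so Bernstein's inequality gives
$\|\nabla_{x}(F^{2K}-F^{K})\|_{p}\leq C$. Summing over powers of two up to
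$1/|h|$ we find $\|E_{h}\|_{p}\leq C|h|\log(1/|h|)$. Under \eqref{moment},
Parseval's formula gives $\|E_{h}\|_{2}\leq C|h|$. In both cases we finish
by \eqref{absorbed} with $\eta=0$.
\end{proof}

\subsection{Transport of atoms and modulated crystals}

If $x$ travels around a loop, the atoms may return permuted. This happens
at the branch points of a Riemann surface. The next Lemma shows that it
cannot happen when jumps have probability $o(|h|^{2})$. The exponent
arises because a loop encloses about $|h|^{-2}$ squares of side $|h|$.

\begin{lem}\label{transport}
Let $p\geq2$ and $T(K)=o(K^{-p})$. There are measure preserving injections
$\tau_{h}$ of $\Surf$, defined almost everywhere, jointly measurable, and
commuting with $\Lambda$, such that
\[
\tau_{h}(s)=s+(h,D_{h}(s)),\qquad\tau_{h+h'}=\tau_{h'}\tau_{h}.
\]
For $1\leq q<p$ the displacements satisfy, as $h\to0$,
\begin{equation}\label{displacement}
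\Prob(|D_{h}|\geq1)=o(|h|^{p}),\qquad\|D_{h}\|_{q}\leq C|h|\log(1/|h|).
\end{equation}
If \eqref{moment} holds, then $\|D_{h}\|_{2}\leq C|h|$.
\end{lem}
\begin{proof}
Define a partial injection by $\beta_{h}(x,a)=(x+h,a')$ when
$a'\in\A(x+h)$ and $|a'-a|<1$. It is undefined with probability at most
$j(|h|)$, where $j(t)=\sup_{|h|\leq t}\Prob(d_{h}=1)=o(t^{p})$. For
products of such maps put $\dist(\beta,\beta')=\Prob(\beta\neq\beta')$,
treating ``undefined'' as one more value. Composition on either side with
a further such map does not increase this distance.

Where $\beta_{h+h'}$ and $\beta_{h'}\beta_{h}$ are both defined, their
values lie in one section and are less than $3$ apart, so they are equal.
Thus
\begin{equation}\label{triangle}
\dist(\beta_{h+h'},\beta_{h'}\beta_{h})\leq3j(|h|+|h'|).
\end{equation}
Let $\tau_{h}^{i}$ be the $2^{i}$-th power of $\beta_{h/2^{i}}$. It is
undefined with probability at most $2^{i}j(2^{-i}|h|)$, and
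\begin{equation}\label{refine}
\dist(\tau_{h}^{i},\tau_{h}^{i+1})\leq3\cdot2^{i}j(2^{-i}|h|).
\end{equation}
These bounds are summable. For almost every $s$ the sequence
$\tau_{h}^{i}(s)$ is therefore eventually defined and constant, and we
call its final value $\tau_{h}(s)$. The map $\tau_{h}$ is injective, so it
preserves measure.

We can turn $\tau_{h+h'}^{i}$ into $\tau_{h'}^{i}\tau_{h}^{i}$ by
splitting each of its $2^{i}$ factors in two and then making at most
$4^{i}$ interchanges of adjacent factors. By \eqref{triangle} the total
cost is at most $C4^{i}j(2^{-i}(|h|+|h'|))$, which tends to zero. This
proves the group law.

Summing \eqref{refine} gives $\dist(\tau_{h},\beta_{h})=o(|h|^{p})$, and
hence the first estimate in \eqref{displacement}. Let $D_{h}^{i}$ be the
displacement under $\tau_{h}^{i}$, taken to be zero where that map is
undefined. By Lemma \ref{increments},
\[
\|D_{h}^{i}\|_{p}\leq2^{i}\|d_{h/2^{i}}\|_{p}\leq C|h|\,(i+\log(1/|h|)).
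\]
The difference $D_{h}^{i+1}-D_{h}^{i}$ vanishes outside a set of
probability $C2^{-i}$. H\"older's inequality therefore bounds its $L^{q}$
norm by the same expression multiplied by $C2^{-i(1/q-1/p)}$, and we sum
over $i$. Under \eqref{moment} we have $\|D_{h}^{i}\|_{2}\leq C|h|$ for
all $i$, and Fatou's lemma applies.
\end{proof}

\begin{defn}
Let $\Gamma\subset\Lambda$ be a subgroup that $\pi_{X}$ maps
isomorphically onto a lattice in $X$. It spans the graph of a linear map
$B\colon X\to Y$. Let $f(x)=Bx+u(x)$, where $u$ is measurable and periodic
under $\pi_{X}(\Gamma)$. If the translates of the graph of $f$ by
different cosets of $\Gamma$ are disjoint up to null sets, their union is
a \emph{modulated crystal}, and they are its \emph{sheets}. Its \emph{main
reflections} form the rank $n$ group $L$ of vectors of $\Lambda^{*}$
orthogonal to $\Gamma$.
\end{defn}

The section of a modulated crystal consists of the points
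\[
Bx+(\lambda_{Y}-B\lambda_{X})+u(x-\lambda_{X}),\qquad
\lambda\in\Lambda/\Gamma,
\]
and the middle term runs over a lattice in $Y$. The notion is of interest
only when the modulation $u$ has some regularity. That is the role of
\eqref{displacement}, which rules out jumps of $u$ across hypersurfaces.

\begin{thm}\label{structure}
Let $\Surf$ have hard core $r$, let $Rr\geq C_{n}$, and suppose
$T_{R}(K)=o(K^{-2})$. Then, up to a null set, $\Surf$ is a disjoint union
of finitely or countably many modulated crystals, and the displacements
$D_{h}=f(x+h)-f(x)$ along its sheets satisfy \eqref{displacement} with
$p=2$.

Moreover, a surface with hard core $r$ satisfies \eqref{moment} if and
only if it is a union of modulated crystals whose sheets are locally in
the Sobolev space $H^{1}$, with $\langle|\nabla f|^{2}\rangle<\infty$.
\end{thm}
\begin{proof}
For $s\in\Surf$ put $f_{s}(x)=s_{Y}+D_{x-s_{X}}(s)$, and identify
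functions that agree almost everywhere. Let $\Surf_{f}=\{s\colon
f_{s}=f\}$. By the group law and Fubini's theorem, almost every $s$
satisfies $f_{\tau_{h}s}=f_{s}$ for almost every $h$. For such $s$ and
$f=f_{s}$, the set $\Surf_{f}$ contains almost all of the graph of $f$,
and so has positive measure. The sets $\Surf_{f}$ are disjoint. Hence only
countably many functions $f$ arise in this way, and their sets cover
almost all of $\Surf$.

For almost every $h$, the map $\tau_{h}$ injects almost all of $\Surf_{f}$
into the graph of $f$. Thus $\Surf_{f}$ has just one point over almost
every $x$, and agrees with that graph. It follows that $\tau_{h}$
preserves each graph for almost every $h$, and then for every $h$ by the
group law.

The graphs are permuted by $\Lambda$. Let $\Gamma$ be the stabilizer of
the graph of $f$, and let $\Omega\subset X\times Y$ be a fundamental
domain for $\Gamma$. The set $\{x\colon(x,f(x))\in\Omega\}$ tiles $X$
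under the translations $\lambda_{X}$, $\lambda\in\Gamma$, and its measure
is at most $\sigma(\Surf/\Lambda)$. A set of positive measure overlaps its
small translates. So $\pi_{X}$ is injective on $\Gamma$, and its image is
discrete and of finite covolume. The relation
$f(x+\lambda_{X})=f(x)+\lambda_{Y}$ says that $f-B$ is periodic. Each
orbit of graphs is therefore a modulated crystal.

Under \eqref{moment}, the bound $\|D_{h}\|_{2}\leq C|h|$ on difference
quotients gives the Sobolev regularity. Conversely, given that regularity,
$\nabla_{x}F$ is the sum over sheets of
$-(\nabla f)^{\tr}\nabla\psi(y-f(x))$. This is square integrable on the
torus by the Cauchy--Schwarz inequality. The same holds for any Schwartz
function in place of $\psi$, and Parseval's formula gives \eqref{moment}.
\end{proof}

Since $D_{h}$ is bounded in $L^{q}$ for bounded $h$, each modulation $u$
is locally in $L^{q}$ for $q<p$. The mean of $D_{h}$ over the $i$-th
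modulated crystal is then $B_{i}h$. If that crystal has density
$\rho_{i}$, we obtain
\begin{equation}\label{summable}
\sum_{i}\rho_{i}(1+|B_{i}|)<\infty.
\end{equation}

\subsection{Collisions and drift}

Two lattices that slide past each other in every direction must collide.
Modulations can prevent this only by being sufficiently singular.

\begin{lem}\label{collide}
If $T(K)=o(K^{-n})$, then any two of the modulated crystals of Theorem
\ref{structure} have a nonzero main reflection in common.
\end{lem}
\begin{proof}
Suppose not, and let $f=B+u$ and $f'=B'+u'$ be sheets of the two crystals.
Then $\Gamma$ and $\Gamma'$ together span $X\times Y$, so $B-B'$ is onto.
Choose a linear map $J\colon Y\to X$ with $(B-B')J$ the identity. Take $x$
uniformly at random in the unit cube of $X$, and for $v\in Y$ put
\begin{align*}
w(v)&=f(x+Jv)-f'(x+Jv)\\
&=v+(B-B')x+u(x+Jv)-u'(x+Jv).
\end{align*}
By periodicity, the increments of $f$ and $f'$ at $x+Jv$ obey
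\eqref{displacement} with $p=n$, uniformly in $v$.

Fix $n-1<q<n$ and consider a unit $(n-1)$-cube parallel to the axes. Each
of its dyadic points is reached from a corner by using, for each $i$, at
most $n$ edges of the grid of mesh $2^{-i}$. The largest increment of
$u(x+Jv)$ along such an edge has $L^{q}$ norm at most
$C2^{i(n-1)/q}(i+1)2^{-i}$, which is summable. The same holds for $u'$.
The supremum of $|w(v)-v|$ over the dyadic points of the cube is thus
bounded in $L^{q}$. Over the boundary of $[-\ell,\ell]^{n}$ the supremum
has $L^{q}$ norm $O(\ell^{(n-1)/q})=o(\ell)$. We fix an integer $\ell$ for
which this supremum is less than $\ell$ with probability at least $1/2$.

Now triangulate $[-\ell,\ell]^{n}$ with vertices on the grid of mesh
$2^{-i}$. Almost surely $|w|\geq r$ at every vertex, by the hard core.
There are $O(2^{in})$ edges, and on each the increment of $w$ is less than
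$2$ except with probability $o(2^{-in})$. For large $i$ there is therefore
an $x$ for which all these events occur. The piecewise linear interpolant
of $w$ then has no zero. On the boundary it satisfies $|w(v)-v|<|v|$, and
so has degree one about the origin. This is a contradiction.
\end{proof}

By \eqref{summable} we may define the \emph{drift}
$\bar{B}=\sum_{i}\rho_{i}B_{i}/\rho$ and the projection
$\Pi z=z_{Y}-\bar{B}z_{X}$ onto $Y$. These are determined by the
intensities, with the following consequence.

\begin{lem}\label{drift}
If $T(K)=o(K^{-2})$, then $\Pi$ commutes with every symmetry $G$ of the
diffraction.
\end{lem}
\begin{proof}
Let $g(y)=\chi(|y|)\,y$, where the smooth function $\chi$ is $1$ on
$[0,2]$ and vanishes beyond $3$. Averaging over $(x,a)\in\Surf/\Lambda$,
put
\[
H(z)=\rho\Big\langle\sum_{a'\in\A(x+z_{X})}g(a'-a-z_{Y})\Big\rangle
=\sum_{k}I(k)\,\hat{g}(-k_{Y})\,e(k\cdot z).
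\]
The second equality is Parseval's formula if $g$ is replaced by its
convolution with a mollifier. It follows for $g$ in the limit, since
Parseval's formula also shows that $\sum_{|k_{Y}|\leq t}I(k)$ grows
polynomially in $t$. As $\hat{g}$ commutes with rotations, $H(Gz)=GH(z)$.

If $|z_{Y}|<1$ and $|D_{z_{X}}|<1$, the inner sum equals
$D_{z_{X}}-z_{Y}$. In any case it is bounded. Hence, for $1<q<2$ and
$z\to0$,
\[
H(z)=-\rho\,\Pi z+O(\|D_{z_{X}}\|_{q}^{q})=-\rho\,\Pi z+o(|z|).
\]
So $-\rho\Pi$ is the derivative of $H$ at the origin, and commutes with
$G$.
\end{proof}

\section{Planar quasicrystals with forbidden symmetry}

\subsection{The crystallographic restriction}

We now take $n=2$, and call an alternating form on $X\times Y$
\emph{integral} if it takes integer values on $\Lambda\times\Lambda$.

\begin{lem}\label{invariant}
Let $\alpha$ be an integral alternating form with
$\alpha(y,z)=\rho\det(y,\Pi z)$ for all $y\in Y$ and $z\in X\times Y$,
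where $\Pi\colon X\times Y\to Y$ is linear and commutes with a symmetry
$G$. Then $\alpha$ is invariant under $G$.
\end{lem}
\begin{proof}
Since $G$ rotates $Y$, we have $\alpha(Gy,Gz)=\alpha(y,z)$. So the kernel
of the integral form $G^{*}\alpha-\alpha$ contains $Y$. This kernel is
spanned by lattice vectors, and must be all of $X\times Y$.
\end{proof}

We can now prove our main Theorem.

\begin{thm}\label{restriction}
Let $\Surf$ be a planar atomic surface with hard core $r$, and let
$Rr\geq C_{2}$. If $T_{R}(K)=o(K^{-2})$, then $\Surf$ is a finite union of
modulated crystals, up to a null set, and $\Pi(\Lambda)$ is a lattice in
$Y$ preserved by every symmetry of the diffraction. Consequently, if the
diffraction has a symmetry of order other than $1,2,3,4,6$, then
\[
\limsup_{K\to\infty}K^{2}T_{R}(K)>0
\qquad\text{and}\qquad
\sum_{|k_{Y}|\leq R}|k_{X}|^{2}I(k)=\infty.
\]
\end{thm}
\begin{proof}
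To the $i$-th modulated crystal we attach the form
\[
\alpha_{i}(z,z')=\rho_{i}\det(z_{Y}-B_{i}z_{X},\,z'_{Y}-B_{i}z'_{X}).
\]
Let $\gamma_{1},\dots,\gamma_{m}$ be a basis of $\Gamma_{i}$. Since
$\rho_{i}|\Lambda|$ is the covolume of $\pi_{X}(\Gamma_{i})$, this form
equals $\pm\det(\gamma_{1},\dots,\gamma_{m},z,z')/|\Lambda|$. Thus
$\alpha_{i}$ is integral, and is a nonzero multiple of $k\wedge k'$ for a
basis $k,k'$ of $L_{i}$.

By Lemma \ref{collide} any two of the planes spanned by the $L_{i}$ share
a line. Either all of them contain a common lattice vector $k\neq0$, or
they all lie in one space $U$ of dimension three. Indeed, if two of them
are distinct, any other lies in their span or contains their common line,
and a plane outside that span meets one inside only in that line.
Accordingly all the $\alpha_{i}$ lie in $k\wedge(X\times Y)$, or all lie
in $\bigwedge^{2}U$.

No nonzero form in either space has $Y$ in its kernel. In the first case
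this is because $k_{Y}\neq0$. In the second it is because the vectors of
$U$ orthogonal to $Y$ form only a line. The size of $\alpha_{i}$ is
therefore controlled by its values $\alpha_{i}(y,z)$ with $y\in Y$:
\[
|\alpha_{i}|\leq C\rho_{i}(1+|B_{i}|).
\]
Nonzero integral forms are bounded away from zero, so by \eqref{summable}
there are finitely many crystals.

The sum $\alpha=\sum_{i}\alpha_{i}$ is integral and satisfies
$\alpha(y,z)=\rho\det(y,\Pi z)$. Any two of its terms have a common
factor, so $\alpha\wedge\alpha=0$ and $\alpha$ has rank two. Its kernel
has dimension $m$ and lies in $\ker\Pi$, so the two are equal. Hence
$\ker\Pi$ is spanned by vectors of $\Lambda$, and $\Pi(\Lambda)$ is a
lattice. By Lemma \ref{drift} every symmetry preserves it, and the
classical restriction applies.
\end{proof}

\begin{cor}\label{fq}
Let $A\subset\R^{2}$ be nonempty and uniformly discrete, and suppose
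$\sum_{a\in A}\delta_{a}$ has Fourier transform
$\sum c_{\xi}\delta_{\xi}$ with locally finite support. Then a rotation
that preserves the function $\xi\mapsto|c_{\xi}|$ has order $1,2,3,4$ or
$6$.
\end{cor}
\begin{proof}
Rescale so that the minimum distance is at least $C_{2}$. The frequencies
in the unit disk generate a group that the rotation preserves. The
function $F(y)=\sum_{a}\psi(y-a)$ is a trigonometric polynomial with
frequencies in this group. By Lemma \ref{resolve} every period of $F$ is a
period of $A$, so the group spans $Y$. We may therefore write it as
$\pi_{Y}(\Lambda^{*})$, with $\pi_{Y}$ injective on $\Lambda^{*}$, and
write $F(y)=F(0,y)$ for a $\Lambda$-periodic trigonometric polynomial
$F(x,y)$.

Each $F(x,\cdot)$ is a limit of translates of $F(0,\cdot)$. It is thus the
function attached to a limit $\A(x)$ of translates of $A$. By Lemma
\ref{resolve} this set is unique, so it depends continuously on $x$ and
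defines an atomic surface with a hard core. For every Schwartz function
$\psi'$ the function $F_{\psi'}$ is continuous, and restricting it to
$x=0$ shows that $c(k)=c_{k_{Y}}$. Hence $T_{1}(K)=0$ for large $K$, and
Theorem \ref{restriction} applies.
\end{proof}

\subsection{Examples}

The rate in Theorem \ref{restriction} cannot be improved for any
symmetry. We write $\phi$ for Euler's totient function.

\begin{thm}\label{sharp}
Let $N\neq1,2,3,4,6$. There is a planar atomic surface with a lattice of
rank $\phi(N)$, a hard core, and a symmetry of order $N$, such that almost
all its sections are Delone sets and $T_{R}(K)=O(K^{-2})$ for every $R$.
\end{thm}
\begin{proof}
We superpose rotated lattices and then push colliding atoms apart. Let
$\zeta=e(1/N)$, and embed $\Lambda^{*}=\Z[\zeta]$ in
$\mathbb{C}^{\phi(N)/2}$ by its conjugates, the identity embedding giving
$Y$. Choose a nonreal $t\in\Z[\zeta]$ such that $1,t,\eta,\eta t$ are
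independent over $\Q$ for every power $\eta\neq\pm1$ of $\zeta$. Each of
these finitely many conditions is Zariski open in $t$, and each can be
met: take $t=\eta^{2}$ if $\eta$ has degree at least four, and
$t\notin\Q(\eta)$ if it has degree two.

Put $L=\Z+\Z t$, and form the union over $j$ of the sets
$\{z\colon k\cdot z\in\Z\text{ for }k\in\zeta^{j}L\}$. This symmetric
surface is a union of graphs of distinct affine maps $f_{i}$, with
finitely many linear parts. By the choice of $t$, each difference
$f_{i}-f_{j}$ is either a nonzero constant or maps onto $Y$. We discard
the null set of $x$ where two of the maps agree.

Let $U(y)=|y|\chi(|y|)$, with $\chi$ as in Lemma \ref{drift}, and let
$\Surf$ be the union of the graphs of
\[
\tilde{f}_{i}=f_{i}+\varepsilon\sum_{j\neq i}\nabla U(f_{i}-f_{j}).
\]
It is still periodic and symmetric. The function $|y|$ is convex,
$U(y)-|y|$ has bounded second derivatives, and each sum has boundedly many
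nonzero terms. So if $v$ is the unit vector along $f_{i}-f_{j}$,
\[
(\tilde{f}_{i}-\tilde{f}_{j})\cdot v\geq
(1-C\varepsilon)|f_{i}-f_{j}|+2\varepsilon.
\]
For small $\varepsilon$ the surface has hard core $2\varepsilon$. The
atoms have moved a bounded distance, so the remaining sections are Delone
sets.

Let $\delta_{i}=\min(1,\min_{j\neq i}|f_{i}-f_{j}|)$. These functions are
uniformly Lipschitz. Regarded as one function $\delta$ on $\Surf$, they
satisfy $\Prob(\delta<s)\leq Cs^{2}$, because the nonconstant differences
map onto a plane. The first and second derivatives of $\tilde{f}_{i}$ are
$O(\delta_{i}^{-1})$ and $O(\delta_{i}^{-2})$. Let $\psi$ now be a
Gaussian, and let $\Delta_{h}^{2}$ be the second difference in $x$, with
$|h|\leq1$. Then
\[
|\Delta_{h}^{2}F_{\psi}(x,y)|\leq C\sum_{i}
\frac{\min(1,|h|^{2}\delta_{i}(x)^{-2})}{(1+|y-f_{i}(x)|)^{3}}.
\]
Parseval's formula and the Cauchy--Schwarz inequality give
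\[
\sum_{k}\sin^{4}(\pi k_{X}\cdot h)\,|\hat{\psi}(k_{Y})|^{2}I(k)\leq
C\langle\min(1,|h|^{4}\delta^{-4})\rangle\leq C|h|^{2}.
\]
Averaging over $|h|\leq1/K$ yields $T_{R}(K)\leq CK^{-2}$.
\end{proof}

Nor does the restriction extend to three dimensions. Here is an example in
the spirit of \cite{KL}. A regular dodecahedron with $(\pm1,\pm1,\pm1)$
among its vertices contains five cubes, which we number modulo five. Each
pair of cubes shares one diagonal, with endpoints $\pm v_{ij}$. The
vertices of the $i$-th cube generate a lattice $L_{i}$, and the only
relation among its four vectors $v_{ij}$ is that, with suitable signs,
they sum to zero. We can therefore choose $t_{i}$ so that, modulo one,
$v_{ij}\cdot t_{i}$ is $1/2$ for $j=i+1,i+2$ and is $0$ for $j=i-1,i-2$.
The union of the sets $L_{i}^{*}+t_{i}$ is uniformly discrete, since
$v_{ij}\cdot(a-b)\in\frac12+\Z$ for points $a,b$ of the $i$-th and $j$-th
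sets.

The rational span of $L_{i}$ is closed under the cross product, and two
cubes have different spans because $\sqrt{5}$ occurs as an inner product
of their vertices. Hence $L_{i}\cap L_{j}=\Z v_{ij}$. Apart from the
origin, and up to a common factor, the intensity is $|1+(-1)^{l}|^{2}$ at
$lv_{ij}$ and is $1$ at the other points of the $L_{i}$. The pattern is
locally finite and has full icosahedral symmetry. The point set is a
composite, in agreement with Theorem \ref{structure}.

\subsection{Inertia}

We return to the plane and drop the hard core.

\begin{defn}
The \emph{inertia} of a planar atomic surface is
\[
\M=\limsup_{R\to\infty}\frac{4}{\pi R^{4}}
\sum_{|k_{Y}|\leq R}|k_{X}|^{2}I(k).
\]
A \emph{velocity field} is a square integrable function $V$ on
$\Surf/\Lambda$, whose values are linear maps $X\to Y$, such that
\begin{equation}\label{continuity}
\int(\nabla_{x}g+V^{\tr}\nabla_{y}g)\,d\sigma=0
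\qquad\text{for all }g\in C_{c}^{\infty}(X\times Y).
\end{equation}
\end{defn}

On any open set, \eqref{continuity} has at most one locally integrable
solution, because a divergence free vector measure on a discrete subset of
$Y$ is zero. We write $|V|^{2}$ for the sum of the squares of the entries
of $V$.

\begin{lem}\label{sumrule}
The inertia is finite if and only if there is a velocity field. In that
case, for every $z\in X\times Y$,
\begin{equation}\label{rule}
\lim_{R\to\infty}\frac{4}{\pi R^{4}}\sum_{|k_{Y}|\leq R}(k\cdot z)^{2}I(k)
=\rho\,\langle|z_{Y}-Vz_{X}|^{2}\rangle,
\end{equation}
and in particular $\M=\rho\langle|V|^{2}\rangle$.
\end{lem}
\begin{proof}
For a real radial Schwartz function $\psi$, put
$\psi_{t}(y)=t^{-2}\psi(y/t)$ and $F_{t}=F_{\psi_{t}}$.

Suppose $\M<\infty$, and take $\psi$ supported in the unit disk with
integral one. Parseval's formula gives
$\|\nabla_{x}F_{t}\|_{2}\leq Ct^{-2}$ for $t\leq1$. Fix a coordinate
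direction in $X$, with derivative $\partial$, and let $t$ run through a
sequence tending to zero. On almost every line in that direction, each map
$x\mapsto F_{t}(x,\cdot)\in L^{2}_{\mathrm{loc}}(Y)$ has an absolutely
continuous version. As $t\to0$, $F_{t}(x,\cdot)$ converges vaguely to the
counting measure of $\A(x)$, uniformly in $x$. So on such a line the
counting measures have a vaguely continuous version. Its values are limits
of counting measures, and so have integer masses. In other words, the
atoms move continuously.

Call a component of the union of the closed disks of radius $t$ about the
points of $\A(x)$ a cluster. For small $t$ a cluster has boundedly many
disks. Under a small change of $x$ along the line, $F_{t}$ remains zero on
any compact set outside the clusters, and its integral over a small
neighborhood of a cluster remains the same integer. Thus, for almost every
$x$, the function $\partial F_{t}(x,\cdot)$ vanishes outside the clusters
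and has integral zero on each.

We may therefore subtract a constant from a test function $g$ on each
cluster. Clusters have diameter $O(t)$ and area $O(t^{2})$. For $g$
supported in a fixed ball, the Cauchy--Schwarz inequality gives
\[
\Big|\int g\,\partial F_{t}\Big|\leq
Ct^{2}\|\partial F_{t}\|_{2}
\big(\|\nabla_{y}g\|_{L^{2}(\sigma)}+O(t)\big).
\]
In the limit, $|\int\partial g\,d\sigma|\leq
C\|\nabla_{y}g\|_{L^{2}(\sigma)}$. The Riesz representation theorem solves
\eqref{continuity} in the ball. By uniqueness the local solutions fit
together and are periodic.

Conversely, let $V$ be a velocity field, let $\psi$ be arbitrary, and put
$w=z_{Y}-Vz_{X}$. By \eqref{continuity},
\[
z\cdot\nabla F_{t}(x,y)=\sum_{a\in\A(x)}w(x,a)\cdot\nabla\psi_{t}(y-a).
\]
We expand $t^{4}$ times the mean square of this sum. By \eqref{exchange}
the terms with $a\neq b$ contribute at most
$C\langle|w|^{2}\sum_{b\neq a}(1+|a-b|/t)^{-3}\rangle$, which tends to
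zero by dominated convergence. The diagonal terms and Parseval's formula
give
\[
\lim_{t\to0}t^{4}\sum_{k}(k\cdot z)^{2}|\hat{\psi}(tk_{Y})|^{2}I(k)
=\frac{\rho}{2}\langle|w|^{2}\rangle\int|\xi|^{2}|\hat{\psi}(\xi)|^{2}d\xi.
\]
We obtain \eqref{rule} by letting $|\hat{\psi}|^{2}$ approximate the
indicator of the unit disk from above and below.
\end{proof}

Finite inertia also forces the surface to close up into a cycle, the
property that Kalugin and Katz imposed as a hypothesis. The proof uses the
theory of multivalued functions and is given in the appendix.

\begin{lem}\label{cycle}
Let $\Surf$ have finite inertia. Up to a null set, $\Surf$ is a countable
disjoint union of Lipschitz graphs over measurable subsets of $X$, with
derivative $V$. Oriented by $\pi_{X}$, it is a closed rectifiable current
of multiplicity one and locally finite mass. Its \emph{class}
\begin{equation}\label{class}
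\alpha(z,z')=\rho\,\langle\det(z_{Y}-Vz_{X},\,z'_{Y}-Vz'_{X})\rangle
\end{equation}
is Poincar\'e dual to $\Surf/\Lambda$ and is an integral form.
\end{lem}

\subsection{Riemann surfaces}

Let $G$ be an orthogonal map that preserves $\Lambda$ and rotates $Y$ with
order $N\neq1,2,3,4,6$, and suppose $\Lambda$ has the least possible rank,
$\phi(N)$. The characteristic polynomial of $G$ is then the cyclotomic
polynomial. Its roots are distinct, so $X$ is an orthogonal sum of
invariant planes $X_{j}$, and every invariant alternating form is a
combination of area forms,
\begin{equation}\label{diagonal}
\alpha=\rho\,\omega_{Y}+\sum_{j}\rho_{j}^{*}\,\omega_{X_{j}}.
\end{equation}
The polynomial is also irreducible. The kernel of an invariant integral
form is rational and invariant, so such a form is zero or nondegenerate.
It is therefore determined by its coefficient $\rho$.

\begin{defn}
A density $\rho>0$ is \emph{admissible} if it occurs in an integral form
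\eqref{diagonal}. We orient the planes $X_{j}$ so that the \emph{conjugate
densities} $\rho_{j}^{*}$ are positive. Rotation of $Y$ and of each
$X_{j}$ by $\pi/2$ then makes $X\times Y$ a complex vector space.
\end{defn}

\begin{thm}\label{riemann}
Let $\Lambda$ and $G$ be as above.
\begin{enumerate}
\item[(a)] If $\Surf$ has finite inertia and $G$ is a symmetry of its
diffraction, then its density is admissible and its class is
\eqref{diagonal}.
\item[(b)] Every atomic surface with finite inertia and class
\eqref{diagonal} satisfies
\[
\M\geq2\sum_{j}\rho_{j}^{*}.
\]
Equality holds if and only if almost all its sections are those of a
$\Lambda$-periodic complex analytic hypersurface.
\item[(c)] Equality in (b) is attained for every admissible density.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The quadratic form \eqref{rule} is invariant under $G$. Its
polarization at $y\in Y$ and $z$ is $\rho\,y\cdot\Pi z$, where now
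$\Pi z=z_{Y}-\langle V\rangle z_{X}$. So $\Pi$ commutes with $G$. By
Lemmas \ref{cycle} and \ref{invariant} the class \eqref{class} is integral
and invariant.

(b) Let $V_{j}$ be the restriction of $V$ to $X_{j}$. By \eqref{class},
$\rho_{j}^{*}=\rho\langle\det V_{j}\rangle$. Hence
\[
\M-2\sum_{j}\rho_{j}^{*}=
\rho\sum_{j}\big\langle|V_{j}|^{2}-2\det V_{j}\big\rangle.
\]
For a real $2\times2$ matrix the expression in brackets is nonnegative,
and vanishes exactly when the matrix is complex linear. This proves the
inequality, and shows that a complex hypersurface gives equality.

Conversely, in the case of equality almost every tangent space of $\Surf$
is complex and carries its complex orientation. By King's theorem
\cite[Theorem 5.2.1]{King}, a closed locally rectifiable current with this
property is a sum of analytic subvarieties with positive integer
multiplicities. So $\Surf$ agrees with a periodic analytic hypersurface
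outside a set whose projection to $X$ is null.

(c) The form \eqref{diagonal} is integral, positive, and of type $(1,1)$.
It is thus the Chern class of an ample line bundle on the complex torus
$(X\times Y)/\Lambda$, and the linear system of such a bundle contains a
reduced divisor \cite[Section 4.1]{BiL}. Let $\Surf$ be its lift.

Every translate of $Y$ is dense in the torus, so none lies in $\Surf$. By
Rouch\'e's theorem and compactness, the sections have boundedly many
points in unit disks. For the same reason no component of $\Surf$ is
everywhere tangent to $Y$. Off a smaller analytic set, $\Surf$ is
therefore locally the graph of a holomorphic function, with derivative $V$
and volume element $(1+|V|^{2}/2)\,d\sigma$. Analytic sets define closed
currents of locally finite mass \cite{Lelong}, so $V$ is a velocity field.
By Lemma \ref{sumrule} the inertia is finite, and (b) applies.
\end{proof}

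For $N=5,8,10,12$ the space $X$ is a single plane, and the extremal
surfaces are unions of periodic Riemann surfaces in $\mathbb{C}^{2}$. The
four quasiperiodic surfaces of \cite{Elser} are among them. Each has the
least inertia of any atomic surface with its lattice, density and
diffraction symmetry. Their sections fail to be Delone sets, and Theorem
\ref{restriction} shows that this cannot be repaired: any hard core,
however small, makes the inertia infinite.

\appendix
\section{Appendix}

We prove Lemma \ref{cycle}. A $Q$-valued map assigns to each $x$ a sum of
$Q$ unit point masses in a Euclidean space, and such sums are compared in
the quadratic Wasserstein metric. We use three known results.
\begin{enumerate}
\item[(i)] Let measures $\nu_{s}$ of equal mass, supported in a fixed
compact set, satisfy $\partial_{s}\nu+\operatorname{div}(v\nu)=0$, with
$\|v\|_{L^{2}(\nu_{s})}$ integrable. Then $s\mapsto\nu_{s}$ has an
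absolutely continuous version with speed at most $\|v\|_{L^{2}(\nu_{s})}$
\cite[Lemma 8.1.2, Theorem 8.3.1]{AGS}.
\item[(ii)] Let $\nu$ be a $Q$-valued map on a ball. Suppose its distance
from each fixed value lies in $H^{1}$, with all these gradients dominated
by one function in $L^{2}$. Then there are $Q$-valued maps $\nu^{\ell}$
with Lipschitz constant $C\ell$ that agree with $\nu$ outside a set of
measure $o(\ell^{-2})$, as $\ell\to\infty$ \cite[Proposition 4.4]{DS1}.
\item[(iii)] The domain of a Lipschitz $Q$-valued map has a countable
measurable partition, on each piece of which the map splits into $Q$
Lipschitz functions. The sum of their graphs is a current with no boundary
over the open ball \cite[Lemma 1.1, Theorem 2.1]{DS2}.
\end{enumerate}

Our sections are infinite, so we first collapse all but finitely many
atoms to a point. Let $\Psi$ be a smooth, compactly supported map from $Y$
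to a Euclidean space, and let $Q$ bound the number of atoms of a section
in its support. Put
\[
\nu_{x}=Q\delta_{0}+\sum_{a\in\A(x)}(\delta_{\Psi(a)}-\delta_{0}).
\]
This is a $Q$-valued map. By \eqref{continuity} it satisfies the equation
in (i) on almost every coordinate line, with speed at most
$(\sum_{a}|D\Psi(a)V(x,a)|^{2})^{1/2}$. This bound is locally square
integrable in $x$, so (ii) applies on every ball in $X$. Composing with
the retraction onto a ball containing the range of $\Psi$, we may take the
approximations $\nu^{\ell}$ to be uniformly bounded.

First let $\Psi(y)=\chi(y)(1,y)\in\R^{3}$, where the cutoff $\chi$ equals
$1$ on a large disk. The atoms in that disk can be read off from $\nu$. By
(ii) and (iii), almost all of $\Surf$ is a countable disjoint union of
Lipschitz graphs. Call their derivative $V'$. It is locally integrable,
since locally it is $O(\ell)$ outside a set of measure $o(\ell^{-2})$.

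Next let $\xi(x)$ and $g(y)$ be test functions, and consider the
$(m-1)$-forms
\[
\beta=\xi g\,dx^{I}\qquad\text{and}\qquad
\beta=\xi g\,dy_{b}\wedge dx^{J}.
\]
Take $\Psi=(g,\chi y_{b})\in\R^{2}$, with $\chi=1$ near the support of
$g$. In coordinates $w_{1},w_{2}$ on $\R^{2}$, these forms are pullbacks
of $\xi w_{1}\,dx^{I}$ and $\xi w_{1}\,dw_{2}\wedge dx^{J}$. By (iii) the
differentials of the latter integrate to zero over the graph of
$\nu^{\ell}$. Sheets at $w=0$ contribute nothing. Because the target has
dimension two, the part of the graph over $\{\nu^{\ell}\neq\nu\}$ has mass
$O(\ell^{2})\,o(\ell^{-2})$, which tends to zero.

For forms of the first kind the remaining integrand has degree one in
$V'$, and dominated convergence gives $\int_{\Surf}d\beta=0$. This is
\eqref{continuity} for $V'$, so $V'=V$. The current $[\Surf]$ then has
locally finite mass, since its volume element is at most
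$C(1+|V|^{2})\,d\sigma$. Dominated convergence now applies to forms of the
second kind as well. Thus $\partial[\Surf]$ vanishes on all forms with at
most one factor $dy_{b}$.

If $m\geq3$ there remain the distributions
$W(g)=\partial[\Surf](g\,dy_{1}\wedge dy_{2}\wedge dx^{I})$, with $g$ a
test function on $X\times Y$. Applying $\partial\partial[\Surf]=0$ to
$g\,dy_{b}\wedge dx^{I}$ shows that $W$ is invariant under $Y$. It is also
$\Lambda$-periodic, so it is constant. Being a sum of derivatives of
periodic measures, it has mean zero, and so vanishes. Hence $[\Surf]$ is
closed.

Finally, a closed integral current in the torus represents an integral
homology class \cite{FF}. For every constant $m$-form $\eta$, the integral
of $\eta$ over $\Surf/\Lambda$ equals that of $\eta\wedge\alpha$ over the
torus, with $\alpha$ as in \eqref{class}. So $\alpha$ is the Poincar\'e
dual of this class, and is integral. \qed

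\end{document}
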